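\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\def\IS{{\mathbb{S}}}
\def\IR{{\mathbb{R}}}
\def\IZ{{\mathbb{Z}}}
\def\IH{{\mathbb{H}}}
\def\RP{{\mathbb{RP}}}
\def\cC{{\mathcal{C}}}
\def\cM{{\mathcal{M}}}

\begin{document}

\title{Heterotic NS5-branes as wrapped non-supersymmetric branes\\
from closed string tachyon condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
The $Spin(32)/\IZ_2$ NS5-brane is known to arise as a closed string tachyon soliton in a supercritical string. We extend this construction to both supersymmetric heterotic strings and show that the soliton can be opened up. The $E_8\times E_8$ NS5-brane deforms continuously into the non-supersymmetric 7-brane wrapped on $\RP^2$, and the $Spin(32)/\IZ_2$ NS5-brane into a loop of the non-supersymmetric 6-brane. These backgrounds are time dependent, and conformal to all orders in the tachyon. The 7-brane carries its NS5 charge through a new term in the Bianchi identity for $H_3$, equal to half the Euler class of its normal bundle. We derive this term, check it in two ways, and determine which surfaces can carry a given charge. We also classify the generic soliton cores, and show that one extra dimension suffices to realize every magnetic charge that the gauge bundle can have on a sphere.
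\end{abstract}

\maketitle

\section{Introduction}

Branes of different dimensions are often different states of a single system. For D-branes this is made manifest by open string tachyon condensation, which builds all of them from spacetime filling branes and explains why a wrapped brane carries lower-dimensional charges \cite{WittenK}. A heterotic counterpart was found by Garc\'ia-Etxebarria, Montero and Uranga \cite{GMU}, following \cite{BMRU}. They obtained the $Spin(32)/\IZ_2$ NS5-brane as a soliton of the closed string tachyon of a supercritical string, and organized such solitons by real K-theory.

The list of heterotic branes has since grown. Kaidi, Ohmori, Tachikawa and Yonekura \cite{KOTY,KTY} gave exact near-horizon descriptions of non-supersymmetric 7-, 6-, 4- and 0-branes, the last two anticipated in \cite{BGT,Open}. Their throats are the subcritical strings of \cite{HS2,Kaidi}, and their charges lie outside the K-theory of \cite{GMU}. Altavista, Anastasi, Angius, Uranga and Wang \cite{Carving} recently glued these throats to flat 10d space, by condensing a tachyon on one branch of a junction of three string theories \cite{Branching,Tachikawa}. Tachyon profiles which open a non-compact direction on a defect were used for domain walls in \cite{AMUW}.

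In this paper we show that the NS5-brane and the non-supersymmetric branes are configurations of the same tachyon field, and that one can be deformed into the other. Our main result is that the NS5 soliton opens into a 7-brane on $\RP^2$ in the $E_8\times E_8$ string, and into a circular 6-brane in the $Spin(32)/\IZ_2$ string. More generally, a 7-brane can wrap any closed surface $\Sigma\subset\IR^4$, and its NS5 charge is then half the self-intersection of $\Sigma$. To get there we classify the cores of generic solitons for any number of extra dimensions. The same framework gives a soliton for every magnetic charge measured on a sphere, including a pointlike defect associated to $\pi_8(Spin(32))$.

The elementary core that we find is a junction of the kind proposed in \cite{Carving}, and we claim no priority for gluing a single flat brane to its throat. To our knowledge the classification, the relation to NS5-branes and the charge formulas are new.

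\section{Supercritical extensions of the two heterotic strings}

For each $\nu=1,2,4,8,16,32$ there is a left-moving fermionic CFT $\cC_\nu$, with $c=16-\nu/2$, such that the current algebra of a supersymmetric heterotic string with gauge group $G$ is \cite{BLTZ,KOTY}
\begin{equation}
G_1=\big[\,\cC_\nu\otimes(\nu\ \text{free fermions})\,\big]/(-1)^{F_L}.
\label{frame}
\end{equation}
Rotations of the free fermions define a homomorphism $\iota:Spin(\nu)\to G$. With $G_E=(E_8\times E_8)\rtimes\IZ_2$ and $G_O=Spin(32)/\IZ_2$, the six cases are
\begin{center}
\begin{tabular}{c|c|c|l}
$\nu$ & $\cC_\nu$ & $G$ & image of $\iota$\\ \hline
1 & $(E_8)_2$ & $G_E$ & exchange of the two $E_8$\\
2 & $SU(16)_1$ & $G_O$ & a non-contractible $U(1)$\\
4 & $(E_7\times E_7)_1$ & $G_E$ & one $SU(2)$ in each $E_8$\\
8 & $SO(24)_1$ & $G_O$ & ${\bf 32}\to{\bf 8}_s+24\cdot{\bf 1}$\\
16 & $(E_8)_1$ & $G_E$ & $Spin(16)/\IZ_2\subset E_8$\\
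32 & trivial & $G_O$ & all of $G_O$
\end{tabular}
\end{center}

For $\nu\le 8$, the $(8-\nu)$-brane of \cite{KOTY,KTY} is specified by two data. First, the gauge bundle on the linking $\IS^\nu$ is the spin frame bundle of the sphere, embedded by $\iota$. For $\nu=1$ the spin structure is the bounding one, so the holonomy exchanges the two $E_8$. This bundle generates $\pi_{\nu-1}(G)$ for $\nu=1,2,8$, and has instanton numbers $(1,-1)$ for $\nu=4$. Second, the throat is the linear dilaton theory
\begin{equation}
\IR^{1,8-\nu}\times\IR_\Phi\times\cC_\nu,\qquad (\partial\Phi)^2=\nu/4,
\label{throat}
\end{equation}
in units $\alpha'=1$. When we identify a defect with this brane, we mean that it has both properties.

We now apply the supercritical construction of \cite{Hellerman} to (\ref{frame}); see also \cite{Branching} for versions with extra gaugings. We add $n$ bosons $Y^m$ with right-moving partners $\psi^m$, and enlarge the set of free left-moving fermions to $\lambda^a$, $a=1,\ldots,\nu+n$. The background
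\begin{equation}
ds^2=-2dX^+dX^-+\ldots,\qquad \Phi=-X^--\tfrac n8X^+
\label{dilaton}
\end{equation}
has $(\partial\Phi)^2=-n/4$, which restores the central charge. Besides the overall fermion parity, we gauge a $\IZ_2$ whose generator $\theta$ flips $Y^m,\psi^m,\lambda^a$ and acts on $\cC_\nu$ as its fermion parity. The anomaly of $\theta$ is
\begin{equation}
(32-\nu)+(\nu+n)-n=0 \mod 8,
\end{equation}
so the gauging is allowed. The theory used in \cite{GMU} is the case $\nu=32$.

On the 10d slice $Y=0$, the $\lambda^a$ take values in a bundle $V$ of rank $\nu+n$, and the $Y^m$ in a bundle $N$ of rank $n$. We take spacetime and $V-N$ to be spin, and turn on no gauge fields for $\cC_\nu$. The Bianchi identity of \cite{GMU} is
\begin{equation}
dH_3=\tfrac12\big[\,p_1(V)-p_1(N)-p_1(T_{10})\,\big],
\label{bianchi}
\end{equation}
where $T_{10}$ is the tangent bundle and an NS5-brane has unit flux. Its right hand side is the 2d anomaly polynomial of the free fermions, so it holds for every $\nu$.

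The tachyon $T^a$ couples through the superpotential $\lambda^aT^a$. This produces a potential proportional to $|T|^2$ and Yukawa couplings $\partial_MT^a\lambda^a\psi^M$. The tachyon must be odd in $Y$, and as in \cite{GMU} we study linear profiles,
\begin{equation}
T=M(X)\,Y,\qquad M:N\to V .
\label{linear}
\end{equation}
Where $M$ is injective, the $Y^m$ are massive and the $\psi^m$ pair up with the $\lambda^a$ in the image of $M$. The remaining left-moving fermions span the rank $\nu$ bundle
\begin{equation}
E=({\rm im}\,M)^\perp ,
\end{equation}
which inherits the projected connection and the spin structure of $V-N$. On the light fields $\theta$ acts as the $(-1)^{F_L}$ in (\ref{frame}). The endpoint is therefore the critical string with gauge group $G$, and its gauge bundle is the spin frame bundle of $E$ embedded by $\iota$. We call the locus where $M$ fails to be injective the core of the soliton.

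\section{Non-supersymmetric branes from tachyon condensation}

We claim that for generic $M$, and any $n$, the core is empty if $\nu=16$ or $32$. If $\nu\le8$ it is the worldvolume of the $(8-\nu)$-brane described above. This worldvolume is smooth, except possibly along a locus of spacetime codimension 6 for $\nu=1$, or 8 for $\nu=2$.

\subsection{The local form of the tachyon}

Near a point where $\dim\ker M=\kappa$, write $M$ in blocks $M_{ij}$, with $M_{11}$ invertible of size $n-\kappa$. Row and column operations give
\begin{equation}
M\to M_{11}\oplus m,\qquad m=M_{22}-M_{21}M_{11}^{-1}M_{12}.
\label{schur}
\end{equation}
These operations are field redefinitions connected to the identity, and they preserve the rank. The fields in the first block are massive. The kernel has dimension $\kappa$ exactly where the $(\nu+\kappa)\times\kappa$ matrix $m$ vanishes, which is a condition of codimension
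\begin{equation}
\kappa(\nu+\kappa).
\label{codim}
\end{equation}
We call $M$ generic if it meets all these conditions transversally. By Sard's theorem, any smooth $M$ on flat space becomes generic after adding an arbitrarily small constant matrix.

In ten dimensions, (\ref{codim}) allows only $\kappa=1$ with $\nu\le8$, and $\kappa=2$ with $\nu=1,2$. The latter gives the exceptional loci in the claim. In particular, every core constructed in \cite{GMU} can be removed by a small perturbation.

Along the locus $W$ with $\kappa=1$ there is a line bundle $L=\ker M$ and a rank $\nu+1$ bundle $Q={\rm coker}\,M$. Transversality determines the normal bundle $N_W$, and orientability of $V-N$ relates the determinants:
\begin{equation}
N_W={\rm Hom}(L,Q),\qquad \det Q=L .
\label{normal}
\end{equation}
The entries of $m$ can be used as transverse coordinates $X^i$. One supercritical coordinate remains light, and the tachyon is locally
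\begin{equation}
T^i=\mu\,Y X^i,\qquad i=1,\ldots,\nu+1 .
\label{hedgehog}
\end{equation}
Transverse zeros persist under small perturbations, so this core cannot be removed in the same way.

\subsection{The two branches}

The potential $\mu^2Y^2|\vec X|^2$ has two flat branches. On each of them the massive fields are weakly coupled far from the origin.

On the branch $Y=0$, $\vec X\neq0$, the Yukawa coupling gives a mass to $\vec X\cdot\vec\lambda$. The light fermions are those orthogonal to $\vec X$, so $E=T\IS^\nu$ on the linking sphere. The spin structures of $E$ and of the sphere are both inherited from $\IR^{\nu+1}$. This is the gauge bundle of the $(8-\nu)$-brane. For $\nu=1$ the bundle $E$ is trivial, but the tachyon turns by $2\pi$ around the brane. The holonomy is then $-1\in Spin(1)\subset Spin(2)$, which is the exchange of the two $E_8$.

On the branch $\vec X=0$, $Y\neq0$, all the $X^i$, their partners and the $\lambda^i$ have mass proportional to $|Y|$. Here $\theta$ acts freely, and is used up in choosing $Y>0$. We are left with $10-\nu$ flat directions and $\cC_\nu$, with only the overall fermion parity gauged. The signs of the fermion masses affect only the convention for spacetime chirality. This is the field content of (\ref{throat}), and it remains to compute the dilaton.

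\subsection{Conformal invariance and the dilaton}

Following \cite{HS}, we dress the tachyon with $e^{X^+}$, which has weights $(\frac12,\frac12)$ in the background (\ref{dilaton}). Let $T$ be a polynomial independent of $X^\pm$, and consider conformal perturbation theory in $(0,1)$ superspace.

Since $X^+$ has no contraction with itself, a divergence at order $\ell$ requires a superspace counterterm $e^{\ell X^+}{\cal O}$. Here ${\cal O}$ is a polynomial in the fields and their derivatives, so it has non-negative weights. The counterterm must have right-moving weight at most $\frac12$, and the exponential already contributes $\ell/2$. Hence only $\ell=1$ can occur. At that order the only divergence is the self-contraction of $T$, which vanishes if $\nabla^2T=0$.

This condition holds for (\ref{linear}) whenever $M$ is affine in $X$. Every such profile depending on at most eight coordinates $X$ is therefore conformal to all orders in the tachyon. This covers (\ref{hedgehog}) for $\nu=1,2,4$. For the 0-brane there is no light-like direction available. In that case (\ref{hedgehog}) defines a massive 2d theory with the two branches above, and the slope in (\ref{throat}) is fixed by the central charge.

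For $\nu\le4$ we can compute the slope directly. Far along either branch there are $s$ massive multiplets, of mass proportional to $e^u$ with $u=X^++\ln\varrho$. On the first branch $s=1$ and $\varrho=|\vec X|$. On the second $s=\nu+1$ and $\varrho=Y$.

A Weyl rescaling of the worldsheet metric by $e^{2u}$ makes the mass constant, and the multiplets then decouple. At two-derivative order they leave only the Weyl anomaly,
\begin{equation}
\Delta S=\frac{c}{24\pi}\int\sqrt g\,\big[(\partial u)^2+R\,u\big],\qquad c=\tfrac32 s .
\end{equation}
As in \cite{HS}, this shifts $ds^2$ by $\frac s4du^2$ and $\Phi$ by $\frac s4u$. Define $\tilde X^-=X^--\frac s8X^+-\frac s4\ln\varrho$. Starting from (\ref{dilaton}) with $n=1$, we get
\begin{align}
ds^2&=-2dX^+d\tilde X^-+\Big(1+\frac{s}{4\varrho^2}\Big)d\varrho^2+\ldots,\nonumber\\
\Phi&=-\tilde X^-+\frac{s-1}{8}X^+ .
\end{align}
Thus $(\partial\Phi)^2=(s-1)/4$. The first branch is asymptotically flat and critical, with a light-like dilaton. The second has $(\partial\Phi)^2=\nu/4$, and is the theory (\ref{throat}) up to a Lorentz transformation of its flat directions. This establishes the claim.

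\section{NS5-branes from wrapped 7- and 6-branes}

Take $\nu=1$ or $2$, and let $M$ depend on four coordinates and be injective outside a compact set. For generic $M$ the core is $\IR^{1,5}\times\Sigma$, where $\Sigma\subset\IR^4$ is a smooth closed manifold of dimension $3-\nu$. It is a 7-brane on a surface for $\nu=1$, and a collection of 6-brane loops for $\nu=2$.

Since $\pi_2$ and $\pi_3$ of $SO(\nu)$ vanish, $E$ has a unique oriented trivialization on the $\IS^3$ at infinity, up to homotopy. So $M$ identifies $V$ with $N\oplus\IR^\nu$ there, and this extends $V-N$ over $\IS^4$. The NS5 charge seen in the critical theory is
\begin{equation}
k=\int_{\IS^3}H_3=\tfrac12\int_{\IS^4}\big[\,p_1(V)-p_1(N)\,\big].
\label{charge}
\end{equation}
To see this, deform the connections until the identification is parallel at infinity. The flux is quantized and does not change. The massive fields then decouple at infinity, and (\ref{charge}) follows from (\ref{bianchi}).

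We will show that a 7-brane with worldvolume $W$ adds to the Bianchi identity of the critical $E_8\times E_8$ string the source
\begin{equation}
dH_3\supset\tfrac12\,e(N_W)\wedge\delta_2(W),
\label{new}
\end{equation}
where $e$ is the Euler class and $W$ need not be orientable. The charges of the wrapped branes are
\begin{align}
\text{7-brane:}\quad & k=\tfrac12\,\Sigma\cdot\Sigma, \label{seven}\\
\text{6-brane:}\quad & k=\textstyle\int_\Sigma w_1(L)\mod 2, \label{six}
\end{align}
where $\Sigma\cdot\Sigma=\int_\Sigma e(N_W)$ is the normal Euler number.

The class $w_1(L)$ has a direct meaning on the brane. When it is non-zero, the choice $Y>0$ cannot be made globally, and the throat has a Wilson line acting on $\cC_\nu$ as its fermion parity. Eq.~(\ref{six}) says that the number of 6-brane loops with this Wilson line has the same parity as $k$.

We first construct the solitons of unit charge. We then prove (\ref{new})--(\ref{six}), and finish with two checks of (\ref{seven}).

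\subsection{The explicit soliton}

Take $n=4$, and regard the four coordinates as a quaternion $x$ and the extra dimensions as $Y=Y_0+Y_1{\bf i}+Y_2{\bf j}+Y_3{\bf k}$. With $V=\IH\oplus\IR^\nu$, consider
\begin{equation}
T=\mu\,\big(\,xY-\epsilon AY\,,\ \rho\,PY\,\big),\quad AY=Y_1{\bf i}-Y_2{\bf j}.
\label{family}
\end{equation}
Here $PY=Y_0$ for $\nu=1$, $PY=(Y_0,Y_3)$ for $\nu=2$, and $PY=(Y,0)$ for $\nu\ge4$. The matrix $M$ is affine in $x$, so after dressing this is conformal to all orders for every $\epsilon,\rho\geq0$.

At $\epsilon=\rho=0$ the interacting fields form the zero-size ADHM model \cite{ADHM}, which was identified with the NS5-brane in \cite{GMU}. The spectator fields make up (\ref{frame}). We thus have the NS5-brane of either heterotic string.

For $|x|>\epsilon$ the first block of (\ref{family}) is invertible, and it stays so as $\epsilon$ and $\rho$ are scaled to zero. The whole family therefore has the same charge at infinity. We orient $\IR^4$ so that $k=1$. For $\nu\ge4$, turning on $\rho$ removes the core, and at $\epsilon=0$ gives the usual instanton of size $\rho$.

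Now let $\nu=1$ and $\epsilon,\rho>0$. A unit vector $y$ is in the kernel if and only if $y_0=0$ and $x=\epsilon(Ay)y^{-1}$. Using $y^{-1}=-y$, this reads
\begin{equation}
x=\epsilon\big(y_1^2-y_2^2+y_2y_3\,{\bf i}+y_1y_3\,{\bf j}-2y_1y_2\,{\bf k}\big).
\label{rp2}
\end{equation}
In terms of the complex number $w=y_1+iy_2$, the point $x$ determines $w^2$ and $y_3w$. It therefore determines the unit vector $y$ up to sign. So the kernel is one-dimensional, and the core is a one-to-one image of $\RP^2$.

The profile is also generic. A variation of $x$ changes $My$ by $\mu(\delta x\,y,0)$, and these vectors span $\IH$. Since $P$ is onto, together with ${\rm im}\,M$ they span $V$, which is the condition of transversality. We conclude that (\ref{family}) deforms the $E_8\times E_8$ NS5-brane into a smooth 7-brane wrapped on an $\RP^2$ of size $\epsilon$.

For $\nu=2$ the same argument applies with $y_3=0$. Writing $w=e^{it}$, the core is the circle
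\begin{equation}
x=\epsilon\,(\cos 2t-{\bf k}\sin2t).
\end{equation}
Going once around it sends $y\to-y$. The $Spin(32)/\IZ_2$ NS5-brane thus deforms into one 6-brane loop with the Wilson line turned on.

\subsection{The Bianchi identity}

Let $\nu=1$, and let $U$ be a thin tube around a smooth core $W$. Performing the reduction (\ref{schur}) along $W$, we can arrange that on $U$
\begin{equation}
N=L\oplus N',\qquad V=Q\oplus N',\qquad M=m\oplus 1,
\label{tube}
\end{equation}
where $m\in{\rm Hom}(L,Q)=N_W$ is the normal position vector. Outside $U$ we have $V=N\oplus E$, and $E$ is flat because it has rank one.

Choose a connection on $N$ which respects (\ref{tube}), and give $V$ the connection of $N\oplus E$ outside $U$. Then the form $p_1(V)-p_1(N)$ vanishes outside $U$. Inside it equals $p_1(Q)$, where the connection on $Q$ must reduce near $\partial U$ to the flat connection on $m(L)\oplus E$.

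Let $r$ be the distance from $W$. Let $\omega$ be the angular form of $N_W$, with $\oint\omega=1$ and $d\omega=-e$, where $e=e(N_W)$. In a frame of $Q$ aligned with $m$, take the $SO(2)$ connection $2\pi f(r)\,\omega$. Smoothness at the core requires $f=1$ near $r=0$, and the boundary condition requires $f=0$ near $\partial U$. Then
\begin{equation}
p_1(Q)=\big[d(f\omega)\big]^2=-d(f^2)\wedge\omega\wedge e+f^2\,e\wedge e .
\label{p1}
\end{equation}
Both $\omega$ and $e$ change sign with the local orientation of $N_W$, so (\ref{p1}) is globally defined even when $W$ is not orientable.

The form $-d(f^2)\wedge\omega$ integrates to one on each normal disk, and tends to $\delta_2(W)$ as the tube shrinks. The last term is bounded and has shrinking support, so it drops out. Substituting in (\ref{bianchi}) gives (\ref{new}). On a four-dimensional slice the last term vanishes identically, and (\ref{charge}) gives (\ref{seven}). For the singular sets of smooth maps, this relation between $p_1$ and self-intersection is known in differential topology \cite{OSS}.

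\subsection{The mod 2 argument}

Let $\nu=1$ or $2$. By adding massive fields we may assume that $n\ge4$ and that $N$ is trivial on $\IS^4$. For a spin bundle $\frac12p_1=w_4$ mod 2, so $k=\int w_4(V)$ mod 2.

Let $\gamma$ be the tautological line bundle on $\RP^{n-1}$, and $a=w_1(\gamma)$. The matrix $M$ defines a section of ${\rm Hom}(\gamma,V)$ on $\IS^4\times\RP^{n-1}$. It vanishes at the pairs $(X,\ker M)$, which form a copy of $\Sigma$ on which $\gamma=L$. The zero is transverse, because varying the line spans ${\rm im}\,M$ and varying $X$ spans $Q$. Hence $\Sigma$ is Poincar\'e dual to the top Stiefel--Whitney class
\begin{equation}
w_{\nu+n}(V\otimes\gamma)=a^{\nu+n}+w_4(V)\,a^{\nu+n-4}.
\end{equation}
Multiplying by $a^{3-\nu}$ and integrating, with $a^n=0$, we get
\begin{equation}
k=\int_\Sigma w_1(L)^{3-\nu}\mod 2 .
\label{parity}
\end{equation}
For $\nu=2$ this is (\ref{six}).

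For $\nu=1$, (\ref{normal}) gives $L=\det N_W=\det T\Sigma$, so (\ref{parity}) says that $k$ has the parity of the Euler characteristic $\chi(\Sigma)$. Together with (\ref{seven}), this reproduces Whitney's congruence $\Sigma\cdot\Sigma=2\chi(\Sigma)$ mod 4.

\subsection{The allowed surfaces}

Every smooth closed surface $\Sigma\subset\IR^4$ occurs as a core. To show this, set $L=\det N_W$ and $Q=L\otimes N_W$. A line bundle on a surface is pulled back from $\RP^2$, so there is an $N'$ with $L\oplus N'=\IR^3$. Define $V$ and $M$ on the tube by (\ref{tube}).

On $\partial U$ the bundle $E=L\otimes\det Q$ is trivial, so $M$ identifies $V$ with $\IR^3\oplus\IR$ there. Extend $V$ as this trivial bundle over the rest of $\IS^4$, and $M$ as the inclusion of $\IR^3$. Any bundle on $\IS^4$ is spin. We have thus built a generic soliton whose core is exactly $\Sigma$.

For $n\ge4$, two solitons with the same $k$ are homotopic at infinity, since $k$ is the class in $\pi_3(SO(n+1))=\IZ$. Once they agree at infinity, they are connected by linear interpolation of $M$. So $k$ NS5-branes can be deformed into a 7-brane on $\Sigma$ if and only if $\Sigma\cdot\Sigma=2k$. This is a statement about tachyon profiles, which need not be on shell.

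Orientable surfaces in $\IR^4$ have $\Sigma\cdot\Sigma=0$. For a connected surface with $h\geq1$ crosscaps, Massey's theorem \cite{Massey} states that the possible values are exactly $-2h,-2h+4,\ldots,2h$. It follows that $k$ NS5-branes can open into a connected 7-brane with $h$ crosscaps if and only if
\begin{equation}
h\ge|k|,\qquad h=k\mod2 .
\end{equation}
The soliton (\ref{rp2}) realizes the minimal case $h=k=1$.

\subsection{The 6d anomaly check}

An $E_8$ instanton of charge $k$ contributes $60k$ to the Dirac index of the gauginos, and this number fixes its 6d gravitational anomaly. A wrapped 7-brane of the same charge should give the same anomaly. In the local model, with $V=Q$ and $N=L$, two sets of fermions couple to $Q$.

The gauginos which are odd under the exchange form a ${\bf 248}$ of the diagonal $E_8$. They descend from 11d fermions in the spinor of $Q$. The anomaly of an 11d fermion at a $\IZ_2$ fixed plane is half that of its invariant components \cite{HW}. These fields therefore count with Chern character $248\cosh(\xi/2)$, where $\xi^2=p_1(Q)$. Its four-form part is $31\,p_1(Q)$.

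The twisted sector contains the fermions of \cite{Hellerman,GMU} in $\Lambda^2V+S^2N-V\otimes N$, where the sign denotes chirality. Here this combination has rank zero, and the four-form part of its Chern character is $-p_1(Q)$. It is the content of one 10d Dirac fermion with a vortex mass, which traps an 8d Weyl fermion \cite{CH}. This is the right number of goldstinos for a brane that breaks all sixteen supersymmetries.

Using (\ref{p1}), the total is
\begin{equation}
(31-1)\,\Sigma\cdot\Sigma=60\times\tfrac12\,\Sigma\cdot\Sigma ,
\end{equation}
in agreement with (\ref{seven}).

\subsection{The throat check}

There is also a semiclassical check which makes no use of extra dimensions. In the picture of \cite{KOTY}, the transverse plane of the 7-brane joins a cylinder, on which a tachyon of unit winding and no momentum condenses. This mode is charged under the gauge field obtained by reducing $B_2$ on the circle. If its condensate is nowhere zero on $\Sigma$, the flux of $H_3$ through the circle bundle over $\Sigma$ vanishes deep in the throat.

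The gauge field is flat, so the flux at infinity must come from the term $-\frac12p_1(T_{10})$. For a transverse metric $dr^2+R(r)^2d\varphi^2$ fibered over $\Sigma$, the transverse tangent bundle has connection $2\pi R'(r)\,\omega$. Its $p_1$ is given by (\ref{p1}) with $f=R'$, which now runs from $0$ in the throat to $1$ in the flat region. Hence $\int p_1(T_{10})=-\Sigma\cdot\Sigma$, and we recover (\ref{seven}), including its sign.

\section{K-theory and other heterotic charges}

Injective matrices retract onto the Stiefel manifold $\cM=Spin(\nu+n)/Spin(\nu)$; similar vacuum manifolds appear for open string tachyons in \cite{BL}. A soliton linked by $\IS^d$ is therefore labeled by $\pi_d(\cM)$, which fits in the exact sequence
\begin{equation}
\pi_d(Spin(\nu+n))\to\pi_d(\cM)\stackrel{\partial}{\to}\pi_{d-1}(Spin(\nu)).
\end{equation}
For $d\ge2$ and large $n$, the first group is $\widetilde{KO}(\IS^{d+1})$, the group of charges in \cite{GMU}. The map $\partial$ gives the class of the spin frame bundle of $E$, so the magnetic charge is $\iota_*\partial[M]\in\pi_{d-1}(G)$. By exactness, these K-theory solitons are precisely the ones with trivial $E$. Moreover $\pi_d(\cM)=0$ for $d<\nu$, so no profile (\ref{linear}) in the $\nu=32$ theory has a magnetic charge.

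The theories with $\nu\le8$ supply all such charges, already for $n=1$. For $1\le d\le9$, the non-trivial groups $\pi_{d-1}(G)$ are
\begin{align}
G_E:&\quad \pi_0=\IZ_2,\ \ \pi_3=\IZ^2,\nonumber\\
G_O:&\quad \pi_1=\IZ_2,\ \ \pi_3=\IZ,\ \ \pi_7=\IZ,\ \ \pi_8=\IZ_2 .
\end{align}
The Bianchi identity on $\IS^4$ excludes $\pi_3(G_O)$, and restricts $\pi_3(G_E)$ to multiples of $(1,-1)$.

For $T=Y\,v(X)$, the gauge bundle is the pullback of that of the $(8-\nu)$-brane by $v/|v|:\IS^d\to\IS^\nu$. Taking $d=\nu$ and maps of arbitrary degree gives every allowed charge except $\pi_8$.

For the remaining one, take $\nu=8$ in Euclidean $\IR^{10}=\mathbb{C}^2\times\IR^6$, with
\begin{equation}
v=\big(\,2z_1\bar z_2,\ |z_1|^2-|z_2|^2,\ X^5,\ldots,X^{10}\,\big).
\end{equation}
On $\IS^9$ this is the suspended Hopf map $\eta$. Multiplication by $\eta$ sends the generator of $\widetilde{KO}(\IS^8)$ to that of $\widetilde{KO}(\IS^9)$ \cite{ABS}, so this pointlike defect carries the $\pi_8$ charge. Subtracting $\epsilon^2$ from the entry $|z_1|^2-|z_2|^2$ opens it into a closed 0-brane worldline at $|z_1|=\epsilon$. As for the 0-brane itself, this is a topological statement at string tree level, which omits the fundamental string ending on the 0-brane \cite{Open,KTY}.

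\section{Conclusions}

We have shown that the non-supersymmetric heterotic branes are the generic cores of closed string tachyon solitons linear in the extra dimensions. The NS5 soliton is not generic. Depending on the supercritical extension, it resolves into a gauge instanton, a 6-brane loop, or a 7-brane on $\RP^2$. In the last case its charge is carried by the geometry of the wrapped brane, through the new term (\ref{new}) in the Bianchi identity.

Our on-shell backgrounds are time dependent. We have not shown that the wrapped branes can be static, and we expect them to shrink at late times. As in \cite{KOTY,Carving}, the strongly coupled end of the throat is beyond the worldsheet description. It would be interesting to follow the collapse of the 7-brane in M-theory, where it should end in an M5-brane. The loci with $\kappa=2$, which describe topologically stable singularities of 7- and 6-brane worldvolumes, also deserve study.

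\end{document}
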